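\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fe}{\mathfrak e}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\del}{\partial}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\qe}{\mathbf e}
\newcommand{\ve}{\varepsilon}

\title{The KW Equations with Knots for Every Gauge Group,\\ Nahm Pole and Twisting Parameter}
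\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mazzeo and Witten showed that the Kapustin--Witten equations, with a Nahm pole along the boundary and a further singularity along a knot, form an elliptic problem whose solutions are polyhomogeneous. They assumed that the gauge group $G$ has rank one, that the pole is regular, and that the parameter $t$ equals $1$. They expected that none of this is necessary. We remove all three assumptions from the regularity theorem. For ellipticity the expectation is only partly correct: the linearized operator is Fredholm if and only if two centralizers, one attached to the pole and one to the knot, have the same dimension. This always holds for a regular pole. Whenever it holds, the index is $-\dim G\cdot\chi(M)$, for any metric.
\end{abstract}

\section{Introduction}

Let $M$ be a compact, connected, oriented Riemannian four-manifold with boundary $W$, and let $G$ be a compact connected semisimple group, which we take to be of adjoint type. The Kapustin--Witten (KW) equations for a connection $A$ on a $G$-bundle $E$ and an $\ad(E)$-valued $1$-form $\phi$ come in a one-parameter family. If $\mathcal F$ is the curvature of $A+i\phi$, they read
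\begin{equation}\label{KW}
\mathcal F=\zeta^3\star\overline{\mathcal F},\qquad d_A\star\phi=0,\qquad\text{where } \zeta=\sin\beta+i\cos\beta .
\end{equation}
The customary parameter is $t=\tan(\pi/4-3\beta/2)$. A homomorphism $\varrho:\mathfrak{su}(2)\to\g$ is a triple $\ft_k\in\g$ with $[\ft_1,\ft_2]=\ft_3$ and cyclically. It gives the Nahm pole solution
\begin{equation}\label{nahm}
A+i\phi=\frac{\zeta}{y}\sum_{k=1}^3\ft_k\,dx^k
\end{equation}
on the half-space $\R^4_+=\{y>0\}$, oriented by $dx^1dx^2dx^3dy$. We assume throughout that $\cos\beta\ne0$, so that the pole does not lie in $A$ alone. Every $t\in\R\cup\{\infty\}$ still occurs, and we shall see that ellipticity fails when $\cos\beta=0$.

Witten \cite{W} conjectured that the Jones polynomial of a link $K\subset W$ counts solutions which look like \eqref{nahm} along $W\setminus K$ and like a certain model solution along $K$. Mazzeo and Witten developed the analysis of this problem, first without knots \cite{MW1} and then with them \cite{MW2}. The main results of \cite{MW2} are that the linearized operator is Fredholm and that solutions are polyhomogeneous. They are proved for $G=\mathrm{SU}(2)$ or $\mathrm{SO}(3)$, regular $\varrho$ and $t=1$, and the index is computed for metrics that are cylindrical near $W$. That paper anticipates extensions to higher rank, to generic $t$ and to arbitrary $\varrho$. Our goal is to decide all three questions.

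We need some notation. Put $H=-i\ft_1$, and let $\fc\subset\g$ be the centralizer of $\varrho$. Call $\varrho$ \emph{even} if only integer spins occur in $\g_\C$, and set
\[
\kappa=1\ \text{ if $\varrho$ is even},\qquad \kappa=\tfrac12\ \text{ otherwise}.
\]
A regular $\varrho$ has $\fc=0$, and $\fc=0$ implies that $\varrho$ is even \cite[Theorem 8.2.3]{CM}. Each component of $K$ is labelled by a \emph{knot datum}, which is a pair $(\mu,\xi)$ of elements of $\g_\C$ described in Section 2. We construct a model solution for each datum. Set
\begin{equation}\label{defd}
d=\dim\ker\ad H-\dim\ker\ad\mu ,
\end{equation}
and call the datum \emph{rigid} if $d=0$. When $\varrho$ is regular, each dominant coweight $\lambda$ gives a datum with $\mu$ conjugate to $H+\lambda$, and every datum is rigid.

Let $M_K$ be the blowup of $M$ along $K$. Let $y$ and $\rho$ be the distances to $W$ and $K$, smoothed in the interior, and put $s=y/\rho$. Then $\rho$ and $s$ define the two boundary faces of $M_K$. Transplanting the models to $M$ gives a \emph{background} $\Psi_0=(A,\phi)$; see Definition \ref{background}. We write $\psi=(\dot A,\dot\phi)$ for a fluctuation about $\Psi_0$, and $\LL$ for the linearization of \eqref{KW} together with the gauge condition
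\begin{equation}\label{gauge}
\textstyle\sum_j\bigl(D_j\dot A_j+[\phi_j,\dot\phi_j]\bigr)=0 .
\end{equation}
Components which commute with the pole need a classical boundary condition, as in \cite{MW1}. Over $s=0$, let $\Lambda$ be the bundle of fluctuations which commute with the residue of the pole, and for which $\dot\phi_y$ and the tangential part of $\cos\beta\,\dot A-\sin\beta\,\dot\phi$ vanish. Let $\Pi$ be the orthogonal projection onto $\Lambda^\perp$, extended smoothly to $M_K$. If $\fc=0$ we take $\Pi=1$. The \emph{generalized Nahm pole boundary condition} is that, for some $\ve>0$,
\begin{equation}\label{bc}
\begin{aligned}
&|\psi|\le Cy^{-1+\ve}&&\text{if }\fc=0,\\
&|\psi|\le C\rho^{-1+\ve},\ \text{ and }\ \Pi\psi\to0\text{ locally uniformly at }W\setminus K,&&\text{if }\fc\neq0 .
\end{aligned}
\end{equation}

\begin{theorem}\label{thmreg}
Let $G$, $\varrho$ and the knot data be arbitrary, and let $\cos\beta\neq0$. Suppose that on an open subset of $M$ the pair $\Psi_0+\psi$ is smooth for $y>0$ and satisfies \eqref{KW}, \eqref{gauge} and \eqref{bc}. Then $\psi$ is polyhomogeneous on the corresponding part of $M_K$. Locally, for every $\delta<\kappa$,
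\[
|\psi|\le C\rho^{\delta-1},\qquad |\Pi\psi|\le C\rho^{\delta-1}s^{\delta}.
\]
\end{theorem}

For the linear theory, let $dV_b=\rho^{-3}s^{-1}dV$. Fix a connection $\nabla$ which is smooth on $M_K$, and put $|\psi|_1=|\nabla\psi|+\rho^{-1}|\psi|+y^{-1}|\Pi\psi|$. Define Banach spaces $\Y=\Y^p_{a,b}$ and $\X=\X^p_{a,b}$ by the norms
\[
\|f\|_\Y=\|\rho^{1-a}s^{1-b}f\|_{L^p(dV_b)},\qquad \|\psi\|_\X=\bigl\|\,|\psi|_1\bigr\|_\Y .
\]
Thus $a$ and $b$ are the rates of vanishing of $\Pi\psi$ at the two faces. We call these spaces \emph{admissible} if
\[
1<p<\infty,\qquad |a+1|<\kappa,\qquad |b|<\kappa,
\]
and if in addition $b>0$ when $\fc\ne0$, and $a>-1$ when some datum is not rigid. The inequality $a>-1$ says that $\psi$ does not alter the model along $K$.

\begin{theorem}\label{thmfred}
On admissible spaces, $\LL:\X\to\Y$ has closed range and finite-dimensional kernel. It is Fredholm if and only if the datum on every component of $K$ is rigid. In that case, for every metric on $M$,
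\[
\operatorname{index}\LL=-\dim G\cdot\chi(M).
\]
\end{theorem}

The choice $a=1-3/p$, $b=1-1/p$ gives $\Y=L^p$. So for a regular pole $\LL$ is Fredholm into $L^p$ for $1<p<3$, for every group, coweight and value of $t$. At the other extreme, if $\varrho=0$ then no datum with $\mu\neq0$ is rigid, and prescribing the model is an overdetermined boundary condition. This already happens for $\mathrm{SO}(3)$.

Several cases of the model solutions were known. For regular $\varrho$ and $t=1$ they were found by Witten \cite{W} in rank one, and studied in higher rank by Henningson \cite{He} and Mikhaylov \cite{Mi}. Dimakis \cite{Di} constructed them for $\mathrm{SU}(2)$ and $0<t<\infty$, as predicted by Gaiotto and Witten \cite{GW}, and left $t=0,\infty$ open. That nonregular poles lead to families of models is pointed out in \cite{MW2}; see also \cite{MiW}. He and Mazzeo \cite{HM1,HM2} and Dimakis analyze the second order operator which governs the Hermitian metric in the three-dimensional reduction. This accounts for only some of the indicial roots of $\LL$, and it does not see the root responsible for the dichotomy in Theorem \ref{thmfred}. Bleher \cite{Bl} argues for ellipticity of twisted boundary conditions on the basis of \cite{MW2,Di}. Taubes \cite{Ta} develops the Clifford algebra and the $L^2$ theory of $\LL$ for $\mathrm{SU}(2)$ and $t=1$.

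The indicial roots in \cite{MW2} are bounded using an explicit formula for the model, and we have no such formula. We keep the division of perturbations into Types I and II made there, and replace the calculations by a homotopy formula. This confines the roots with real part in $(-2,0)$ to $-1+\kappa\mathbb Z$. A finite-dimensional complex then shows that $-1$ has real multiplicity $2d$. The normal operator is inverted using a first order Weitzenb\"ock identity and finite propagation speed. We do not treat knots with additional monodromy in the centralizer of $\varrho$, or boundary problems in which a nonrigid model is allowed to vary along $K$.

\section{The Model Solutions}

\subsection{The reduced equations}
On $\R^4_+$, with Lie algebra elements acting by commutators, set
\[
X_0=D_y,\quad Y_0=-\phi_y,\quad X_k=\sin\beta\,D_k+\cos\beta\,\phi_k,\quad Y_k=\cos\beta\,D_k-\sin\beta\,\phi_k ,
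\]
and $Z_j=X_j-iY_j$. Then $Z_0=D_y+i\phi_y$ and $Z_k=\bar\zeta(D_k+i\phi_k)$, so \eqref{KW} becomes
\begin{equation}\label{KWZ}
[Z_2,Z_3]+[\bar Z_0,\bar Z_1]=0\ \text{ and cyclically in }1,2,3,\qquad \textstyle\sum_{j=0}^3[X_j,Y_j]=0 .
\end{equation}
We look for solutions which are independent of $x^1$ and have
\begin{equation}\label{central}
Y_0=0,\qquad Y_1=\cos\beta\,\del_1 .
\end{equation}
Following \cite{W,GW}, put $\D_1=Y_2+iY_3$, $\D_2=X_0-iX_1$ and $\D_3=X_2-iX_3$, acting on fields over $\R^3_+$. Then \eqref{KWZ} is equivalent to
\begin{equation}\label{red}
[\D_j,\D_k]=0,\qquad \mathfrak m:=\textstyle\sum_j[\D_j,\D_j^*]=0 .
\end{equation}
At a solution, $\sum\D_j^*\D_j$ equals
\[
\widehat\Delta=-\textstyle\sum_j(X_j^2+Y_j^2)=-\sum_j\bigl(D_j^2+(\ad\phi_j)^2\bigr).
\]

Write $z=x^2+ix^3=re^{i\theta}$, $\rho^2=r^2+y^2$ and $\tau=y/r$. The knot is the line $\rho=0$, and $\Theta$ denotes the variable on the unit hemisphere $S^2_+\subset\R^3_+$.

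\subsection{Knot data}
Let $\fe=\ft_2-i\ft_3$, so that $[H,\fe]=\fe$. For $x\in\g_\C$ and an \emph{integer} $k$, let $\g^x_k$ be the $k$-eigenspace of $\ad x$. Let $\g^x_{\ge k}$ and $\g^x_{\le k}$ be the corresponding sums over integers. Let $\iota=\exp(2\pi i\ad H)$. This is a unitary involution; let $\g^+$ be its fixed algebra and $G^+\subset G_\C$ the associated connected group.

\begin{definition}
A \emph{knot datum} is a pair $\mu,\xi\in\g_\C$ such that $\exp(2\pi i\ad\mu)=\iota$ and
\[
\xi\in 2\sin\beta\,\mu+\g^\mu_{\ge1},\qquad \xi\in\fe+2\sin\beta\,H+\fc_\C+\g^H_{\le-1}.
\]
\end{definition}

The \emph{trivial datum} is $(H,\ \fe+2\sin\beta\,H)$. It is rigid, and its model will be \eqref{nahm}.

If $\varrho$ is regular and $\lambda$ is a dominant coweight, start with $\mu=H+\lambda$ and $\xi=\fe+2\sin\beta\,\mu$. Choose $n\in\g^H_{-1}$ with $[\fe,n]=2\sin\beta\,\lambda$. Conjugating the pair by $\exp n$ produces a knot datum. If $\varrho=0$, then $\mu$ can be any coweight and $\xi$ any element of $2\sin\beta\,\mu+\g^\mu_{\ge1}$.

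A datum determines two triples of commuting operators,
\[
\begin{aligned}
\D^0&=\bigl(2\cos\beta\,\del_{\bar z},\ \del_y,\ 2\sin\beta\,\del_z+z^{-1}\operatorname{Ad}(z^\mu)(\xi-2\sin\beta\,\mu)\bigr),\\
\D^\xi&=z^{-\mu}\D^0z^{\mu}=\bigl(2\cos\beta\,\del_{\bar z},\ \del_y,\ 2\sin\beta\,\del_z+\xi/z\bigr).
\end{aligned}
\]
The first has polynomial coefficients and acts on the trivial bundle over $\R^3_+$. The second is the same triple in the \emph{rotating frame}. This frame is defined for $r>0$, and in it sections obey $v(\theta+2\pi)=\iota v(\theta)$. Dilations and rotations act by pullback in the rotating frame, and these actions extend across the axis $r=0$.

\begin{prop}\label{model}
For each knot datum there is a solution of \eqref{red} which is smooth for $y>0$ and invariant under dilations and rotations. Off the axis it has the form $g\D^\xi g^{-1}$ with $g=g(\tau)\in G^+$, where, uniformly for $v\in\g_\C$,
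\begin{equation}\label{norms}
|gv|\asymp|\tau^{-H}v|\quad(\tau\le1),\qquad |gv|\asymp|\tau^{-\mu}v|\quad(\tau\ge1).
\end{equation}
Near $s=0$, after the gauge transformation $e^{i\theta H}$, it differs from \eqref{nahm} by $\rho^{-1}$ times a bounded polyhomogeneous function of $\Theta$.
\end{prop}

We call this last gauge the \emph{boundary gauge}.

\begin{proof}
We fix $\D^0$ and regard $\mathfrak m=0$ as an equation for a Hermitian metric $h$. Choose $k\in G^+$ which conjugates $\mu$ to an element $\mu'\in i\g$. Choose a smooth path $g_0(\tau)$ in $G^+$ which equals $\tau^{-H}$ for $\tau\le1$ and $k\tau^{-\mu}$ for $\tau\ge2$. Let $h_0$ be the metric $v\mapsto|g_0z^{-\mu}v|^2$. It is invariant. It is smooth across the axis, since there $g_0z^{-\mu}=e^{-i\theta\mu'}y^{-\mu'}k$.

For $\tau\le1$, in the boundary gauge, $g_0\D^\xi g_0^{-1}$ differs from the Nahm pole triple only in $\D_3$. The difference is $z^{-1}$ times a polynomial in $\tau$ with constant term in $\fc_\C$. Since that term commutes with the pole, $\rho^2\mathfrak m(h_0)$ is smooth on the closed hemisphere.

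The operators $X_0,\dots,X_3,Y_2,Y_3$ are covariant derivatives along a parallel orthonormal frame of the flat manifold $\R^3_+\times T^3$. Thus \eqref{red} is the Hermitian--Yang--Mills equation for a parallel K\"ahler structure, and we may use three standard facts.
\begin{itemize}
\item[(a)] On a compact K\"ahler manifold with boundary, the Dirichlet problem for $\mathfrak m(h)=0$ has a unique solution \cite{Do}. It is the limit of a heat flow, which preserves $T^3$-invariance and the class of metrics that come from reductions to $G$.
\item[(b)] The function $\sigma(h,h')=\log\bigl(\operatorname{tr}(h^{-1}h')/\dim G\bigr)\ge0$ satisfies $-\Delta\sigma\le C(|\mathfrak m(h)|+|\mathfrak m(h')|)$, where $\Delta=\sum\del_j^2$ \cite[Lemma 3.1]{Si}.
\item[(c)] For a solution $h$, a bound on $\sigma(h_0,h)$ gives interior bounds on all derivatives \cite[Proposition 1]{BS}, \cite[Theorem C.1]{JW}.
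\end{itemize}
Solve the Dirichlet problem with boundary value $h_0$ on an exhaustion of the open half-space. Since
\[
-\Delta s^{1/2}=\rho^{-2}\bigl(\tfrac34s^{1/2}+\tfrac14s^{-3/2}\bigr)\ge\tfrac14\rho^{-2},
\]
all these solutions obey $\sigma(h_0,h)\le Cs^{1/2}$. A subsequence converges to a solution on $\R^3_+$ with the same bound. If $h$ and $h'$ are two such solutions, then $\sigma(h,h')$ is bounded and subharmonic, and tends to zero at every boundary point except the origin. So it vanishes. Hence $h$ is invariant, and it corresponds to $g=e^ug_0$ with $u=u(\tau)\in i\g\cap\g^+$ bounded. This gives \eqref{norms}.

We know that $u=O(\tau^{1/4})$. By (c) on balls of radius $y/2$ and interpolation, $(\tau\del_\tau)^ku=O(\tau^{1/5})$ for every $k$. Near $\tau=0$ the equation is
\[
-\tau^2u''-\textstyle\sum_k(\ad\ft_k)^2u=R(\tau,U),\qquad U=(u,\tau u',\tau^2u''),
\]
where $R$ is smooth and $O(\tau^2+\tau|U|+|U|^2)$. On components of spin $\ell$ the left side has indicial roots $-\ell$ and $\ell+1$. Repeated integration therefore gives a complete expansion of $u$ in powers of $\tau^\kappa$ and $\log\tau$. It begins $u=\tau u_1+O(\tau^{3/2})$ with $u_1\in i\fc$. Since $u_1$ commutes with the pole, conjugation by $e^u$ changes each $\D_j$ by $\rho^{-1}$ times a bounded polyhomogeneous function.
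\end{proof}

The same uniqueness argument identifies these solutions with those of \cite{W} in rank one at $t=1$. We fix a dilation-invariant trivialization of the model bundle which is smooth on the closed hemisphere.

\begin{definition}\label{background}
A \emph{background} is a pair $\Psi_0$ on a $G$-bundle over $M_K$, smooth in the interior, with two properties.

(i) Near each $q\in W$ there are normal collar coordinates $(x^1,x^2,x^3,y)$ and an oriented orthonormal frame $(e_1,e_2,e_3,\del_y)$ with $e_k=\del_k$ at $q$. If $q\in K$, then $K=\{z=y=0\}$ and $e_k=\del_k$ along $K$. In some trivialization, the frame components of $\Psi_0$ differ from the components of the model by bounded polyhomogeneous functions on $M_K$. For $q\notin K$ the model is \eqref{nahm}.

(ii) $\Psi_0$ satisfies \eqref{KW} up to an error $O(\rho^{-1}s^{-\ve})$ for every $\ve>0$.
\end{definition}

\section{The Linearized KW Operator}

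Let $\qe_0=1,\qe_1,\qe_2,\qe_3$ be the standard basis of the quaternions $\mathbb H$. Write a fluctuation as
\[
\psi=(\psi_+,\psi_-)\in\mathbb H^2\otimes\g,\qquad \psi_+=\textstyle\sum\bar\qe_j\dot X_j,\quad \psi_-=\sum\qe_j\dot Y_j .
\]
Expanding \eqref{KWZ} and \eqref{gauge} gives, up to the signs of the individual equations,
\begin{equation}\label{quat}
\LL\psi=\Bigl(\textstyle\sum_j\qe_jX_j\psi_++\sum_j(Y_j\psi_-)\bar\qe_j,\ \ \sum_j\bar\qe_jX_j\psi_--\sum_j(Y_j\psi_+)\qe_j\Bigr).
\end{equation}
The real part of the first entry is the gauge condition. Define
\[
N\psi=(\psi_-,-\psi_+),\qquad\gamma_k\psi=-(\qe_k\psi_-,\qe_k\psi_+),\qquad\eta_k\psi=(-\psi_+\qe_k,\psi_-\qe_k).
\]
These seven maps are skew-symmetric, anticommute with one another, and have square $-1$. Moreover
\begin{equation}\label{defP}
P:=N\LL=NX_0+\textstyle\sum_k(\gamma_kX_k+\eta_kY_k)-Y_0 .
\end{equation}
So $P$ is formally self-adjoint when $\phi_y=0$. This extends the pseudo skew-adjointness of \cite{MW1} to all $\beta$. The coefficients of $\del_y$ and $\del_k$ in $P$ are the Clifford matrices $N$ and $\Gamma_k=\sin\beta\,\gamma_k+\cos\beta\,\eta_k$.

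Write $P_0$ for \eqref{defP} at a model solution, and $P_\varrho$ for the special case \eqref{nahm}. Then
\[
P_\varrho=N\Bigl(\del_y+\frac By\Bigr)+\sum_k\Gamma_k\del_k,\qquad B=\operatorname{diag}(S,-S),\quad S=\sum_k\qe_k\ad\ft_k .
\]
The $\qe_k/2$ generate spin $\frac12$. Comparing Casimir operators shows that on components of $\g$ of spin $\ell$, the operator $S$ equals $-\ell$ in total spin $\ell+\frac12$ and $\ell+1$ in total spin $\ell-\frac12$, as in \cite{MW1}. Hence $\ker B=\mathbb H^2\otimes\fc$, and the other eigenvalues of $B$ have modulus at least $\kappa$. The space $\Lambda$ is $(\mathbb H\otimes\fc)\oplus0$. It is preserved by each $\eta_k$, and it is Lagrangian in $\ker B$ for the form $\langle N\cdot,\cdot\rangle$.

For a background on $M$, in the frames of Definition \ref{background},
\begin{equation}\label{error}
P=P_0+\E,\qquad\E=\textstyle\sum_{k=1}^3c_k\del_k+c_0 .
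\end{equation}
Here $c_0$ is bounded and polyhomogeneous. The $c_k$ are smooth on $M$ and vanish at $q$, and they vanish along $K$ if $q\in K$. The formal adjoint $P^\dagger$ has the same form.

We can now see that condition (ii) in Definition \ref{background} is easy to arrange. Transplanting the model by a frame leaves an error $y^{-1}f_0+O(\rho^{-1}s^{-\ve})$. The bounded coefficient $f_0$ consists of multiples of the $\ft_k$ and commutators with them. It therefore lies in the range of $B$, and is removed by adding a bounded term.

A \emph{test field} is a smooth compactly supported field on $M_K$, or on the blown-up half-space, which vanishes near $\rho=0$ and lies in $\Lambda$ at $s=0$. We say that $P\psi=f$ \emph{weakly} if $\langle\psi,P^\dagger\varphi\rangle=\langle f,\varphi\rangle$ for all test fields $\varphi$. This incorporates the boundary condition at $s=0$.

By \eqref{central} and \eqref{defP},
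\begin{equation}\label{anti}
P_0\eta_1+\eta_1P_0=-2\cos\beta\,\del_1 .
\end{equation}
For $P_\varrho$ the same identity holds with the index $1$ replaced by any $k$.

\begin{lemma}\label{weitz}
Suppose that $P_0$ is essentially self-adjoint on a space of fields which is invariant under $\eta_1$, $\del_1$ and translations in $x^1$. Then $|\cos\beta|\,\|\del_1\psi\|\le\|P_0\psi\|$ in $L^2$ on the domain of its closure.
\end{lemma}

\begin{proof}
After mollifying in $x^1$, all $\del_1^k\psi$ lie in the domain. By \eqref{anti}, so does $\eta_1\del_1\psi$. The operator $\eta_1\del_1$ is symmetric, so
\[
2\langle P_0\psi,\eta_1\del_1\psi\rangle=\langle\psi,(P_0\eta_1+\eta_1P_0)\del_1\psi\rangle=2\cos\beta\,\|\del_1\psi\|^2 .\qedhere
\]
\end{proof}

The hypothesis $\cos\beta\ne0$ cannot be dropped. If $\cos\beta=0$, then all $Y_j$ vanish at \eqref{nahm}. Let $v$ be an extreme weight vector for $\qe_1/2+\ad\ft_1$ in total spin $\ell+\frac12$, with $i\sin\beta\,\qe_1v=v$. Then $(y^\ell e^{ix^1-y}v,\,0)$ solves $P_\varrho\psi=0$, decays, and satisfies the boundary condition. So the normal operator has a kernel at nonzero frequency, even without a knot.

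\section{The Indicial Operator}

\subsection{Away from the knot}
We use the following elementary fact for functions with values in a Hilbert space. Let $u\in L^2(0,1)$ satisfy $u'-\lambda u/y=h\in L^2$. If $\lambda\le-\frac12$, then $u=y^\lambda\int_0^yx^{-\lambda}h\,dx$, because $y^\lambda\notin L^2$. If $\lambda\ge\frac12$ we integrate from $y=1$ instead. In both cases
\begin{equation}\label{ode}
u\to0\text{ as }y\to0,\qquad\text{and}\qquad u=O(y^\delta)\text{ if $h$ is bounded and }\delta<\min(|\lambda|,1).
\end{equation}
If $\lambda=0$, then $u$ is continuous on $[0,1]$.

Suppose that $\psi$ and $P_\varrho\psi$ lie in $L^2(\R^4_+)$, in the weak sense and with no knot. After tangential mollification, \eqref{ode} shows that $\psi$ has a boundary value in $\ker B$. The weak equation forces this value into $\Lambda$. So Green's formula holds without a boundary term for any two such fields. This means that $P_\varrho$ is essentially self-adjoint on test fields. Lemma \ref{weitz} now gives
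\begin{equation}\label{tang}
\|\del_k\psi\|\le C\|P_\varrho\psi\|,\qquad k=1,2,3 .
\end{equation}
By the equation and \eqref{ode}, the graph norm also controls $\|y\del_y\psi\|$ and $\sup_y\|\psi(\cdot,y)\|$ locally. In particular the domain embeds compactly in $L^2$ of a half-ball.

Near a boundary point off the knot, $P_0=P_\varrho+V$ in the boundary gauge, where $V$ and its tangential derivatives are bounded. So the preceding conclusions hold locally for $P_0$.

\begin{lemma}\label{local}
Let $P=P_\varrho+V$ on a half-ball, with $V$ as above, and let $0<\delta<\kappa$. Suppose that $P^l\psi\in L^2$ weakly for all $l\ge0$. Then on a smaller half-ball
\[
|\psi|+y^{-\delta}\bigl(|\Pi\psi|+y|\nabla\psi|\bigr)\le C\textstyle\sum_{l\le l_0}\|P^l\psi\|_{L^2},
\]
where $l_0$ is fixed.
\end{lemma}

\begin{proof}
Tangential derivatives preserve test fields, so the weak equations may be differentiated. By \eqref{tang}, cutoffs and induction, all tangential derivatives of all $P^l\psi$ are locally in $L^2$. Apply \eqref{ode} to the eigencomponents of $B$, with values in a tangential Sobolev space. It shows that all these derivatives are bounded. Thus $\del_y\psi+B\psi/y$ is bounded. A second application of \eqref{ode}, with the boundary condition, bounds $y^{-\delta}\Pi\psi$. The equation then bounds $y^{1-\delta}\del_y\psi$, because $B\Lambda=0$.
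\end{proof}

\subsection{The indicial family at the knot}
Write $P_0=\Gamma_1\del_1+P_3$, where $P_3$ acts on $\R^3_+$. Let $\Gamma_\rho$ be the coefficient of $\del_\rho$ in $P_3$, and define an operator $J$ on $S^2_+$ by
\[
P_3(\rho^{-1}v)=\rho^{-2}\Gamma_\rho(\rho\del_\rho-J)v .
\]
Its domain consists of those $v\in L^2$ with $Jv\in L^2$ weakly. An eigenvalue $\nu$ of $J$ corresponds to the indicial root $\nu-1$. When $\beta\ne0$ the radial component of $A$ has a pole, and $J$ need not be symmetric.

However, $\Gamma_\rho J$ is self-adjoint with compact resolvent, by Section 4.1. So $\nu-J$ is Fredholm of index zero. Apply the local bounds for $\del_k\psi$ and $y\del_y\psi$ to cutoffs of $\rho^{\nu-1}v$. For bounded $\re\nu$ this gives
\[
|\nu|\,\|v\|\le C\bigl(\|(\nu-J)v\|+\|v\|\bigr).
\]
Hence $(\nu-J)^{-1}$ is meromorphic. In each vertical strip it has finitely many poles and is bounded away from them.

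The Mellin transform now has its usual consequence \cite{AN}. Let $L^2_b=L^2(dx^1d\Theta\,d\rho/\rho)$, near $\rho=0$. Suppose that $v\in\rho^\gamma L^2_b$ and $(\rho\del_\rho-J)v\in\rho^{\gamma'}L^2_b$ weakly, where $\gamma'>\gamma$ and no pole has real part $\gamma'$. Then
\begin{equation}\label{mellin}
v=\sum_{\gamma<\re\nu<\gamma'}\ \sum_k\rho^\nu(\log\rho)^kv_{\nu,k}(x^1,\Theta)+v',\qquad v'\in\rho^{\gamma'}L^2_b,
\end{equation}
with the corresponding estimates. The sum is over poles, and it is annihilated by $\rho\del_\rho-J$.

\subsection{Perturbations of Types I and II}

\begin{lemma}\label{liouville}
Suppose that $\widehat\Delta u=0$ on $\R^3_+$ and that $u\to0$ at every boundary point other than the origin. If $|u|\le C(\rho^\lambda+\rho^{\lambda'})$ with $\lambda,\lambda'\in(-2,1)$, then $u=0$.
\end{lemma}

\begin{proof}
The function $|u|$ is subharmonic. Let $w$ be the first Dirichlet eigenfunction of a cap slightly larger than $S^2_+$. Its eigenvalue is $\gamma(\gamma+1)$ with $\gamma$ close to $1$. The function $(\rho^\gamma+\rho^{-1-\gamma})w$ is positive and harmonic. By the maximum principle, every positive multiple of it dominates $|u|$.
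\end{proof}

\begin{prop}\label{gap}
The poles of $(\nu-J)^{-1}$ with $|\re\nu|<1$ are simple and lie in $\kappa\mathbb Z$.
\end{prop}

\begin{proof}
Let $\psi$ be the real or imaginary part of a weak solution $\rho^{\nu-1}\sum_k(\log\rho)^kv_k$ of $P_3\psi=0$. We must show that $\psi$ is homogeneous, with degree in $-1+\kappa\mathbb Z$. By Lemma \ref{local}, $\psi$ is bounded at $s=0$, and $\psi_-$ vanishes there.

\emph{Type I.} For a $\g$-valued function $u$, the field $-\LL^\dagger(u,0)$ is the infinitesimal gauge transformation generated by $u$. Since the model is a solution, $\LL\LL^\dagger(u,0)=(\widehat\Delta u,0)$. Now $P_0^2=N\LL\LL^\dagger N^{-1}$ is formally symmetric. It follows that the $\dot Y_0$ component of $P_0^2\psi$ is $\widehat\Delta\dot Y_0$. So $\dot Y_0=0$ by Lemma \ref{liouville}. By \eqref{anti}, $\eta_1\psi$ is another solution, and hence $\dot Y_1=0$ too.

\emph{Type II.} The remaining components are the variations $\alpha_j=\dot\D_j$. They satisfy
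\begin{equation}\label{closed}
\D_j\alpha_k=\D_k\alpha_j,\qquad\textstyle\sum_j\D_j^*\alpha_j=0 .
\end{equation}
The last equation combines the linearization of $\mathfrak m=0$ with \eqref{gauge}. Work in the rotating frame, and put
\[
(\widetilde\D_1,\widetilde\D_2,\widetilde\D_3)=(\bar z\D_1,\,y\D_2,\,z\D_3),\qquad(a_1,a_2,a_3)=(\bar z\alpha_1,\,y\alpha_2,\,z\alpha_3).
\]
Then $\widetilde\D_ja_k=\widetilde\D_ka_j$. The operator
\[
T:=\frac{\widetilde\D_1}{\cos\beta}+\widetilde\D_2=\rho\del_\rho+i\del_\theta
\]
is a combination of the two symmetries of the model. So the triple $Ta_j$ again corresponds to a solution of \eqref{closed}. On the other hand, $u=a_1/\cos\beta+a_2$ satisfies the homotopy formula
\[
\widetilde\D_ju=Ta_j .
\]
Therefore $\widehat\Delta u=\sum\D_j^*\D_ju=0$. The section $u$ is smooth across the axis. It vanishes at $s=0$, because $\alpha_1=\dot Y_2+i\dot Y_3$ does and $\alpha_2$ is bounded. It grows like $\rho^{\re\nu}$ up to logarithms. By Lemma \ref{liouville}, $u=0$, and so $Ta_j=0$.

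This says that the coefficient of $e^{im\theta}$ in $a_j$ is homogeneous of degree $m$. The twisted periodicity gives $m\in\kappa\mathbb Z$, and the growth of $a_j$ allows only $m=\re\nu$.
\end{proof}

\subsection{The exceptional root}

\begin{prop}\label{kernel}
The real dimension of $\ker J$ is $2d$, where $d$ is given by \eqref{defd}.
\end{prop}

In particular $d\ge0$. For regular $\varrho$ the centralizer of $H$ has the least possible dimension, so every datum is rigid.

\begin{proof}
By the last proof, an element of $\ker J$ is a solution of \eqref{closed} in which the $a_j$ are $\g^+$-valued functions of $\tau$ and $a_1=-\cos\beta\,a_2$. We work in the frame of $\D^\xi$, where lengths are measured by $|v|_h=|gv|$. On functions of $\tau$,
\[
\widetilde\D u=\bigl(-\cos\beta\,\tau u',\ \ \tau u',\ \ [\xi,u]-\sin\beta\,\tau u'\bigr).
\]
So if $\tau u'=a_2$, then $a=\widetilde\D u+(0,0,w)$ with $w$ constant. We make two choices of $u$.

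As $\tau\to0$ we have $|a_2|_h=O(\tau)$ and $|a_3|_h=O(1)$. Integrate the components of $a_2$ in $\g^H_{\ge0}$ from $\tau=0$, and the others from $\tau=1$. By \eqref{norms}, this gives $u_0$ with $|u_0|_h=O(\tau|\log\tau|)$. The corresponding constant $w_0$ has $|w_0|_h=O(|\log\tau|)$, so $w_0\in\g^H_{\le0}$.

As $\tau\to\infty$, smoothness on the axis and the relation between $a_1$ and $a_2$ give $|a_j|_h=O(1/\tau)$. Integrate the components in $\g^\mu_{\le0}$ from $\infty$, and the others from $1$. This gives $u_\infty$ with $|u_\infty|_h\to0$. Since $|\xi|_h$ is bounded there, $|w_\infty|_h\to0$, so $w_\infty\in\g^\mu_{\ge1}$.

More generally we allow any primitives with $|u_0|_h\to0$ at $0$ and $|u_\infty|_h$ bounded at $\infty$. These are unique up to constants in $\g^H_{\le-1}$ and $\g^\mu_{\ge0}$ respectively. So $(u_0-u_\infty,w_0,w_\infty)$ defines a class in the middle cohomology of the complex
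\begin{equation}\label{complex}
\g^H_{\le-1}\oplus\g^\mu_{\ge0}\longrightarrow\g^+\oplus\g^H_{\le0}\oplus\g^\mu_{\ge1}\longrightarrow\g^+ ,
\end{equation}
whose maps are
\[
(v_0,v_\infty)\mapsto\bigl(v_0-v_\infty,\,-[\xi,v_0],\,-[\xi,v_\infty]\bigr),\qquad(v,w_0,w_\infty)\mapsto[\xi,v]+w_0-w_\infty .
\]
The only part of $\ad\xi$ that raises the $H$-weight is $\ad\fe$. This is injective on negative weights and surjective onto positive weights. So the first map is injective and the second is surjective. The middle cohomology therefore has complex dimension $\dim\g^H_0-\dim\g^\mu_0=d$. It remains to show that the map from $\ker J$ to it is bijective.

If the class is zero, then $\alpha=\D u$ with $|u|_h$ bounded and vanishing at $s=0$. The axis has codimension two, so this equation holds across it in the sense of distributions. Then $\widehat\Delta u=0$, and $u=0$ by Lemma \ref{liouville}.

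Conversely, take a cocycle $(v,w_0,w_\infty)$ and a cutoff $\chi(\tau)$ equal to $0$ near $0$ and to $1$ near $\infty$. Put $a=\widetilde\D(\chi v)+(0,0,w_0)$. The corresponding $\alpha$ is smooth on the axis, bounded at $s=0$, and satisfies the first equation in \eqref{closed}. On sections of degree zero,
\[
\rho^2\widehat\Delta=\nabla_S^*\nabla_S-\rho^2\textstyle\sum_j(\ad\phi_j)^2-\rho^2(\ad A_1)^2-\mathsf a^2-\mathsf a ,
\]
where $\nabla_S$ is the connection $A$ on the hemisphere and $\mathsf a=\rho\ad A_\rho$ is skew. The real part of its quadratic form is at least $\|\nabla_Su\|^2$. All coefficients of the model are $O(1/s)$. So by the inequalities of Kato and Hardy, the form is bounded and coercive on $H^1_0(S^2_+)$.

Hence there is a unique $u\in H^1_0$ with $\widehat\Delta u=-\sum\D_j^*\alpha_j$. By uniqueness it depends only on $\tau$. Then $\alpha'=\alpha+\D u$ lies in $L^2(S^2_+)$ and solves \eqref{closed}. By \eqref{ode} it has a boundary value in $\ker B$. This value lies in $\Lambda$, because $\bar z\alpha_1'=-\cos\beta\,y\alpha_2'$. So $\alpha'$ gives an element of $\ker J$, and it has the prescribed class.
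\end{proof}

\section{The Weitzenb\"ock Estimate at a Knot}

On $\ker J$ consider the skew form $\Omega(v,v')=\langle\Gamma_\rho v,v'\rangle$. It is nondegenerate. Indeed, if $\Gamma_\rho v\perp\ker J$, then $\Gamma_\rho v$ lies in the range of the self-adjoint operator $\Gamma_\rho J$. So $v$ lies in the range of $J$, and $v=0$ because the pole at $0$ is simple.

The map $\eta_1$ anticommutes with $\Gamma_\rho$ and $P_3$. It is therefore a complex structure on $\ker J$, and $\Omega$ is the real part of a complex symplectic form. Choose a complex Lagrangian subspace $\Lambda_K\subset\ker J$. In the rigid case $\Lambda_K=0$. Otherwise it is an auxiliary choice, which does not appear in the theorems. Enlarge the space of test fields by adding the fields $\chi v/\rho$, with $v\in\Lambda_K$ and $\chi\in C_c^\infty(\R^4)$.

\begin{prop}\label{sa}
$P_0$ is essentially self-adjoint on the enlarged space. On the domain of its closure, $|\cos\beta|\,\|\del_1\psi\|\le\|P_0\psi\|$.
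\end{prop}

\begin{proof}
Let $\psi,P_0\psi\in L^2$ weakly, and mollify in $x^1$. Then $v=\rho\psi\in\rho^{-1/2}L^2_b$ and $(\rho\del_\rho-J)v\in\rho^{1/2}L^2_b$. By \eqref{mellin} and Proposition \ref{gap},
\[
v=v_0(x^1)+v',\qquad v_0\in L^2(\R;\ker J),\quad v'\in\rho^{1/4}L^2_b .
\]
Given two such fields, cut off at $\rho\sim\ve$, use Section 4.1, and let $\ve\to0$. The boundary term in Green's formula is $\pm\int\Omega(v_0,\tilde v_0)\,dx^1$. So $P_0$ is symmetric on the enlarged space, and fields in the domain of the adjoint have $v_0\in\Lambda_K$. The adjoint is then symmetric too, which proves the first claim. The second follows from Lemma \ref{weitz}.
\end{proof}

We denote the closure by $P_0$ as well. Fix $0<\delta<\kappa$. Let $\delta_0=\delta$ if $\fc=0$, and $\delta_0=0$ otherwise. Let $\delta_1=\delta$ if $d=0$, and $\delta_1=0$ otherwise. With $\bar\rho=\min(\rho,1)$ and $\bar y=\min(y,1)$, put
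\[
m_0=\bar\rho^{\,\delta_1-1}(\bar y/\bar\rho)^{\delta_0},\qquad m_1=\bar y^{\,\delta-1}/\bar\rho,\qquad
|\psi|_\sharp=\begin{cases}|\psi|_1&d=0,\\ \rho^{-1}|\del_\rho(\rho\psi)|&d>0.\end{cases}
\]

\begin{prop}\label{pointwise}
There is an $l_1$ such that every $\psi$ in the domain of all powers of $P_0$ satisfies
\[
|\psi|/m_0+|\psi|_\sharp/m_1\le C\|(1+P_0^2)^{l_1}\psi\|_{L^2}.
\]
\end{prop}

\begin{proof}
For $\rho\ge1$ this follows from Lemma \ref{local} and interior estimates, which are uniform there. By Proposition \ref{sa}, all the fields $\del_1^kP_0^l\psi$ lie in the domain. Put $v_{kl}=\rho\,\del_1^kP_0^l\psi$, so that
\[
\Gamma_\rho(\rho\del_\rho-J)v_{kl}=\rho\,(v_{k,l+1}-\Gamma_1v_{k+1,l}).
\]
One application of \eqref{mellin} puts every $v_{kl}$ in $\rho^{-\ve}L^2_b$. A second puts it in $L^2(\R;\Lambda_K)+\rho^\delta L^2_b$. By the Sobolev inequality in $x^1$, these bounds hold uniformly on each slice $x^1=\text{const}$.

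Take a ball or half-ball whose radius is a small multiple of its distance $\rho$ from the knot. Let $v_0\in\Lambda_K$ be the leading coefficient of $\rho\psi$ on the slice through its center, and put $\psi'=\psi-v_0/\rho$. The root mean square of $\psi'$ on the ball is $O(\rho^{\delta-1})$. For $l\ge1$, that of $\rho^lP_0^l\psi'=\rho^lP_0^l\psi$ is $O(1)$. After rescaling, Lemma \ref{local} and interior estimates give
\[
|\psi'|\le C\rho^{\delta-1},\qquad|\psi'|_1\le C\rho^{\delta-2}s^{\delta-1}.
\]
Finally $|v_0|\le Cs^{\delta_0}$ and $\del_\rho(\rho\psi)=\del_\rho(\rho\psi')$, while $v_0=0$ if $d=0$.
\end{proof}

\section{Parametrices}

\subsection{The function spaces}
All spaces in this section are admissible. Since $B\Lambda=0$, the operator $P:\X\to\Y$ is bounded.

Test fields are dense in $\X$. One cuts off near the knot and near infinity using the term $|\psi|/\rho$ of the norm, and cuts off $\Pi\psi$ near $y=0$ using the term $|\Pi\psi|/y$. One then reflects evenly and mollifies. This is legitimate for the $\Lambda$ component because $y^{p(1-b)-1}$ is a Muckenhoupt $A_p$ weight when $0<b<1$. The same procedure works simultaneously in finitely many spaces.

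Put $b_0=b$ if $\fc=0$, and let $b_0$ be any negative number otherwise. For $\psi\in\X$ we have $\rho^{-a}s^{-b_0}\psi\in L^p(dV_b)$. In the first case this is part of the definition. In the second it follows by integrating $\del_s\psi$, since $b>0$. A \emph{Whitney ball}, of radius $y/4$, has $dV_b$-measure comparable to $\rho s^3$. Summing the Sobolev inequalities on such balls gives
\begin{equation}\label{sob}
\|\rho^{\,\eta-a}s^{3\eta-b_0}\psi\|_{L^{\tilde p}(dV_b)}\le C\|\psi\|_\X,\qquad0\le\eta=\tfrac1p-\tfrac1{\tilde p}<\tfrac14 .
\end{equation}
There are two consequences.
\begin{itemize}
\item On bounded sets $\X\subset y^\ve\Y$ for some $\ve>0$. So the inclusion $\X\subset\Y$ is compact there, and has small norm on small balls.
\item If $p'$ is the conjugate exponent and $b+b'>0$, then $\X^p_{a,b}$ pairs continuously with $\Y^{p'}_{-2-a,b'}$ under the $L^2$ product.
\end{itemize}

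\subsection{The inverse of the normal operator}
We use finite propagation speed in the manner of Cheeger, Gromov and Taylor \cite{CGT}. Choose a real even Schwartz function $\Phi$ with $\Phi(0)=1$ and Fourier transform supported in $[-1,1]$. Put $F=-\Phi'$.

The domain of $P_0$ is preserved by smooth functions $\chi$ which are bounded with their derivatives, and $\|[P_0,\chi]\|\le\sup|d\chi|$. So $e^{iuP_0}$ propagates at unit speed, and the kernel $k$ of $F(P_0)$ is supported in $|x-x'|\le1$. Write $F(P_0)$ as a bounded operator between two factors $(1+P_0^2)^{-l_1}$. Proposition \ref{pointwise} then gives
\[
|k(x,x')|\le Cm_0(x)m_0(x'),\qquad|k(\cdot,x')|_\sharp(x)\le Cm_1(x)m_0(x').
\]
The same holds for $\Phi(P_0)$. The domain is invariant under dilations, so $F(uP_0)$ has kernel $u^{-4}k(x/u,x'/u)$. Define
\[
\G=\int_0^\infty F(uP_0)\,du
\]
on bounded fields with compact support away from the knot. The integral up to $U$, composed with $P_0$, equals $1-\Phi(UP_0)$. The kernels of $F(UP_0)$ and $\Phi(UP_0)$ are $O(U^{-2})$ as $U\to\infty$, locally uniformly away from the knot. Hence the integral converges locally, $P_0\G f=f$, and $\G P_0\varphi=\varphi$ for test fields $\varphi$.

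\begin{prop}\label{green}
$\bigl\|\,|\G f|_\sharp\bigr\|_\Y\le C\|f\|_\Y$. In particular, if $d=0$ then $P_0:\X\to\Y$ is an isomorphism on the half-space.
\end{prop}

\begin{proof}
Choose $\delta$ so that
\begin{equation}\label{range}
-\delta_1<a+1<\delta,\qquad-\delta_0<b<\delta .
\end{equation}
Let $\mathcal B$ be a Whitney ball, and split $f=f'+f''$, where $f'$ is the restriction of $f$ to $2\mathcal B$. On $2\mathcal B\times2\mathcal B$ the kernel of $\G$ is bounded by
\[
C\int_{|x-x'|}^\infty u^{-4}(1+u/y)^2\,du\le C|x-x'|^{-3}.
\]
Young's inequality and the interior $L^p$ estimate give $\|\,|\G f'|_1\|_{L^p(\mathcal B)}\le C\|f'\|_{L^p}$. The weights are essentially constant on $2\mathcal B$, so these estimates can be summed over a Whitney cover.

On $\mathcal B$ we have $|\G f''|_\sharp\le C\int\mathcal K(x,x')|f(x')|\,dx'$, where
\[
\mathcal K(x,x')=\int_{\max(y/5,\,|x-x'|)}^\infty u^{-5}m_1(x/u)\,m_0(x'/u)\,du .
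\]
By interpolation it suffices to bound this operator on $\Y$ for $p=\infty$ and $p=1$. Put $w=\rho^{a-1}s^{b-1}$ and $w^*=\rho^{-a-2}s^{-b}$. We must show that $\int\mathcal Kw\,dx'\le Cw(x)$ and $\int\mathcal Kw^*dx\le Cw^*(x')$.

In the region of integration $y\le5u$ and $y'\le6u$. There
\[
\begin{aligned}
\int_{|x-x'|\le u}m_0(x'/u)\,w(x')\,dx'&\le Cu^{3+b}(\rho+u)^{a-b},\\
\int_{|x-x'|\le u}m_1(x/u)\,w^*(x)\,dx&\le Cu^{4-b}(\rho'+u)^{b-a-2}.
\end{aligned}
\]
To see this, scale to $u=1$; the inequalities \eqref{range} are exactly the conditions for integrability at the two faces. Consequently
\[
\begin{aligned}
\int\mathcal Kw\,dx'&\le C\,\frac{y^{\delta-1}}{\rho}\int_{y/5}^\infty u^{b-\delta}(\rho+u)^{a-b+1}\,\frac{du}u\le Cw(x),\\
\int\mathcal Kw^*\,dx&\le C\int_{y'/6}^\infty u^{-b}(\rho'+u)^{b-a-2}\,m_0(x'/u)\,\frac{du}u\le Cw^*(x').
\end{aligned}
\]
For the last step in each line, split the integral at $u=\rho$ or $u=\rho'$ and use \eqref{range} again. The final assertion follows from the density of test fields.
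\end{proof}

\subsection{Variable coefficients}
Call $q\in W$ \emph{rigid} if it lies off $K$ or on a component with a rigid datum. At a point off $K$ we apply Proposition \ref{green} to the trivial datum, placing $q$ at unit distance from the fictitious knot.

In \eqref{error}, replace $\E$ by $\chi\E\chi$, where $\chi$ cuts off to a small ball about $q$. By Section 6.1, this operator and its formal adjoint have small norm from $\X$ to $\Y$. Thus near a rigid point, $P$ agrees with an operator $P_q$ on the half-space such that $P_q$ and $P_q^\dagger$ are isomorphisms. We can arrange this for finitely many admissible spaces at once, with inverses given by the same Neumann series.

\begin{prop}\label{weak}
Suppose that, near a rigid point, $\psi$ lies in the dual $\Y_1^*$ of some admissible space and $P\psi=f\in\Y$ weakly. Then $\psi\in\X$ near that point.
\end{prop}

\begin{proof}
First let $\psi$ have small support, and put $\psi'=P_q^{-1}f\in\X$. Let $\X_2$ have indices $(p',-2-a,b')$ with $b+b'>0$. For $h$ smooth with compact support in the interior, $\varphi=(P_q^\dagger)^{-1}h$ lies in $\X_1\cap\X_2$. Approximating $\varphi$ and $\psi'$ by test fields gives
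\[
\langle\psi,h\rangle=\langle f,\varphi\rangle=\langle\psi',h\rangle .
\]
So $\psi=\psi'$.

In general, $P(\chi\psi)=\chi f+[P,\chi]\psi$. The dual of $\Y^{p_1}_{a_1,b_1}$ is $\Y^{p_1'}_{-1-a_1,1-b_1}$. So locally $\psi$ and $f$ lie in a common admissible space, with indices $(\hat p,\hat a,\hat b)$ no larger than $(p,a,b)$. By the first part, $\psi\in\X^{\hat p}_{\hat a,\hat b}$. By \eqref{sob}, it then lies in $\Y^{\tilde p}_{\hat a+1-\eta,\,\hat b_0+1-3\eta}$ for $0\le\eta=1/\hat p-1/\tilde p\le\frac18$. Finitely many repetitions bring the indices up to $(p,a,b)$.
\end{proof}

Now consider any model, rigid or not. Rescale the local estimates at points off the knot, and sum them over balls of radius comparable to $\rho$. This gives
\begin{equation}\label{scale}
\|\psi\|_\X\le C\bigl(\|P_0\psi\|_\Y+\|\psi/\rho\|_\Y\bigr)
\end{equation}
for fields in $\X$ supported away from the knot. The same holds for $P$ near a point of $K$, since $\E$ is small. Cutting off at $\rho\sim\ve$ costs only $C|\psi|/\rho$. So \eqref{scale} extends to all fields which are locally in $\X$ away from the knot.

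\subsection{Nonrigid data}
Let $d>0$ and $a>-1$. For test fields, Hardy's inequality in $\rho$ gives $\|\psi/\rho\|_\Y\le C\|\,|\psi|_\sharp\|_\Y$. Combine this with Proposition \ref{green} and \eqref{scale}, and absorb $\E$. We find that at every $q\in W$, rigid or not,
\begin{equation}\label{apriori}
\|\psi\|_\X\le C\|P\psi\|_\Y\qquad\text{for $\psi\in\X$ supported near $q$}.
\end{equation}

\begin{prop}\label{coker}
If some datum is not rigid, then the range of $\LL:\X\to\Y$ has infinite codimension.
\end{prop}

\begin{proof}
Let $\widehat P=P_3+i\Gamma_1$, so that $P_0(e^{ix^1}u)=e^{ix^1}\widehat Pu$. The proof of Proposition \ref{sa} shows that $\widehat P$ is self-adjoint on $L^2(\R^3_+)$ with the condition $\Lambda_K$, and that $\|\widehat Pu\|\ge|\cos\beta|\,\|u\|$. So it is invertible.

Take $v\in\ker J\setminus\Lambda_K$ and a cutoff $\chi(\rho)$ equal to $1$ near $0$. Subtract from $\chi v/\rho$ the element of the domain which has the same image under $\widehat P$. The result is a nonzero weak solution $w\in L^2$ of $\widehat Pw=0$.

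Apply the lower bound for $\widehat P$ to $(1-\chi)e^{c\min(\rho,n)}w$ with $0<c<|\cos\beta|$, and let $n\to\infty$. This gives $e^{c\rho}w\in L^2$. Then \eqref{mellin} and Lemma \ref{local} give
\[
|w|\le C\rho^{-1}s^{\delta_0}e^{-c\rho/2}.
\]
Let $\chi_1$ be a cutoff at the origin of $\R^4$, and put $\psi_R=\chi_1(x/R)e^{ix^1}w$. Since $a>-1$, this lies in $\Y^*$, with norm comparable to $R^{1/p'}$. The field $P_0\psi_R$ is $O(R^{-1}|w|)$ and is supported where $|x^1|\le CR$. Since $\|\varphi/\rho\|_\Y\le\|\varphi\|_\X$, it follows that
\[
\|P_0\psi_R\|_{\X^*}\le CR^{-1}\|\psi_R\|_{\Y^*}.
\]
This inequality is invariant under dilations. Shrink $\psi_R$ into a ball of radius $1/R$ about a point of the nonrigid component, and normalize it in $\Y^*$. The resulting sequence tends to zero weakly, and its image under $P^\dagger:\Y^*\to\X^*$ tends to zero in norm. This is impossible if the range of $\LL$ has finite codimension.
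\end{proof}

\section{Index}

We now prove Theorem \ref{thmfred}. A partition of unity, \eqref{apriori} and interior estimates give
\[
\|\psi\|_\X\le C\bigl(\|\LL\psi\|_\Y+\|\psi\|_\Y\bigr).
\]
The inclusion $\X\subset\Y$ is compact, so $\LL$ has closed range and finite-dimensional kernel. Proposition \ref{coker} completes the nonrigid case.

Suppose that all data are rigid. Patch the operators $P_q^{-1}N$ together with an interior parametrix. The errors from the boundary charts are commutators with cutoff functions, and they factor through $\X\subset\Y$. So $\LL$ is Fredholm.

As in \cite{MW1,MW2}, the index is found from excision and the symmetry $N$. Suppose first that $\chi(M)=0$. Then the unit normal $\del_y$ extends from a collar to a unit vector field on $M$. A rotation fixing this vector acts on \eqref{quat} by conjugating all quaternions, and this commutes with $N$. So $N$, and hence $P=N\LL$, is defined on all of $M$.

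By \eqref{defP} and \eqref{error}, the symmetric part $P_s=\frac12(P+P^\dagger)$ differs from $P$ by a bounded term of order zero. It has the same index, and it is locally of the form \eqref{error}. The annihilator of its range consists of the weak solutions in $\Y^*$. By Proposition \ref{weak} these lie in $\X$. Conversely, an element of the kernel lies in every admissible $\X$ by the same proposition, and therefore in $\Y^*$. So the kernel equals this annihilator, and the index is zero. No product structure near $W$ was used.

On a closed manifold $Z$, the operator \eqref{quat} is elliptic for all $\beta$. At $\beta=0$ it has the symbol of $d+d^*$ from odd to even forms \cite{MW1}. Its index is thus $-\dim G\cdot\chi(Z)$. Form a connected sum in the interior of $M$, extending the bundle trivially. Excision \cite[Section 7.1]{DK} gives
\[
\operatorname{index}(M\#Z)=\operatorname{index}(M)+\operatorname{index}(Z)-\operatorname{index}(S^4).
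\]
So the quantity $\operatorname{index}\LL+\dim G\cdot\chi$ is unchanged. By adding copies of $\mathbb{CP}^2$ and $S^1\times S^3$ we can make $\chi=0$. This quantity therefore vanishes, which proves the theorem.

\section{Higher Regularity}

We turn to Theorem \ref{thmreg}. At the knot the proof uses only the a priori estimate \eqref{apriori}, so rigidity plays no role. Locally the equation is
\begin{equation}\label{nonlin}
P\psi+Q(\psi,\psi)=f,
\end{equation}
where $Q$ is a constant symmetric bilinear map, and $f$ is polyhomogeneous and $O(\rho^{-1}s^{-\ve'})$ for every $\ve'>0$. By \eqref{bc}, the boundary term against a test field tends to zero as $y\to0$, so \eqref{nonlin} holds weakly. Also $\psi$ lies in the dual of an admissible space. We work near $q\in K$. At other boundary points the argument is the same, with $\rho=1$ and without the expansion at the knot.

\medskip\noindent\textbf{Improving the weight at $s=0$.}
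Take $\ve<\kappa$ in \eqref{bc}, and fix $-1<a<-1+\ve$. By Proposition \ref{weak} away from $K$ and by \eqref{scale}, we have $\psi\in\X^p_{a,b}$ locally whenever $\psi/\rho$ and $Q(\psi,\psi)$ lie in $\Y^p_{a,b}$.

If $\fc\ne0$, they do so for every admissible $b$. If $\fc=0$, they do so for $b<-1+\ve$. In that case, once $\psi\in\X^p_{a,b}$, the bound \eqref{bc} puts both of them in $\Y^p_{a,b+\ve}$, and we can iterate. In both cases $\psi\in\X^p_{a,b}$ for all $p$ and all $0<b<\kappa$.

\medskip\noindent\textbf{Conormality.}
Fix such a $b$ and take $p$ large. By \eqref{sob}, there is an $\eta>0$, independent of $p$, such that on bounded sets
\begin{equation}\label{product}
|\varphi|\le C\rho^{\eta-1}s^{-4/p}\|\varphi\|_\X,\qquad\|y^{-\eta}Q(\varphi,\varphi')\|_\Y\le C\|\varphi\|_\X\|\varphi'\|_\X .
\end{equation}
So \eqref{apriori} persists when $Q(\psi',\cdot)$ is added to $P$, uniformly for $\psi'$ in a bounded subset of $\X$, provided that the support is small. For nested cutoffs $\chi,\tilde\chi$ near $q$ this gives
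\begin{equation}\label{cut}
\|\chi\varphi\|_\X\le C\bigl(\|\chi(P\varphi+Q(\psi',\varphi))\|_\Y+\|\tilde\chi\varphi\|_\Y\bigr).
\end{equation}

Let $V$ stand for any of the commuting fields $\del_1,\rho\del_\rho,\del_\theta$, acting through the symmetries of the model. Away from $K$ one uses $\del_1,\del_2,\del_3$ instead. Their flows preserve $\Lambda$, $Q$, $\X$ and $\Y$. Locally, each $V$ is bounded from $\X$ to $\Y$, and so is each iterated commutator of the $V$ with $P$.

Assume that $V^\alpha\psi\in\X$ locally for $|\alpha|\le k$. Take $|\alpha|=k$, and let $\varphi$ be a difference quotient of $V^\alpha\psi$ along one of the flows. Then $\varphi$ is locally bounded in $\Y$. Apply the same operations to \eqref{nonlin} and use \eqref{product}. This shows that $P\varphi+Q(\psi',\varphi)$ is locally bounded in $\Y$ as well. Here $\psi'=2\psi$ if $k\ge1$, and $\psi'$ is the sum of $\psi$ and its translate if $k=0$. By \eqref{cut}, $\varphi$ is locally bounded in $\X$, which completes the induction.

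All $V^\alpha\psi$ therefore obey the pointwise bound in \eqref{product}. Elliptic estimates on Whitney balls give the same bounds after any number of derivatives $y\del_j$. These vector fields and the $V$ span all vector fields tangent to the faces of $M_K$. Hence $v=\rho\psi$ is conormal, of order $\rho^\eta s^{-\ve'}$ for every $\ve'>0$.

\medskip\noindent\textbf{The expansion at $s=0$.}
In the boundary gauge, \eqref{nonlin} becomes
\[
N(s\del_s+B)v=s\bigl(\rho^2f+Rv-Q(v,v)\bigr).
\]
Here $R$ is a first order operator in the vector fields tangent to the faces, with bounded polyhomogeneous coefficients. Suppose that $v$ has a partial expansion in $s$ with conormal remainder $O(s^\gamma)$. Then the right side has one with remainder $O(s^{\gamma+1/2})$. Integrating each eigencomponent of $B$ improves the expansion of $v$ to order $\gamma+\frac14$. By induction, $v$ has a complete expansion at $s=0$. All its coefficients and remainders are conormal of order $\rho^\eta$ at the other face.

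\medskip\noindent\textbf{The expansion at the knot.}
Let $\mathcal A$ be the Fr\'echet space of conormal fields on $S^2_+$ which are of order $s^{-\ve'}$ for every $\ve'>0$. It is contained in $L^2$ and is closed under $Q$.

We claim that $(\nu-J)^{-1}$ acts on $\mathcal A$. It commutes with $\del_\theta$, so it controls all $\theta$-derivatives in $L^2$. Then \eqref{ode}, in the variable $s$, bounds these derivatives pointwise. The equation bounds their $s\del_s$-derivatives, and interior regularity covers the rest of the hemisphere. The constants grow polynomially in $\nu$. So the resolvent is meromorphic on $\mathcal A$, with the same poles as on $L^2$ and with polynomial growth in vertical strips.

Now write \eqref{nonlin} as
\begin{equation}\label{cone}
\Gamma_\rho(\rho\del_\rho-J)v=\rho^2f-\rho\,\Gamma_1\del_1v-\rho^2\E(v/\rho)-Q(v,v).
\end{equation}
The vector fields $c_k\del_k$ in $\E$ are tangent to both faces. Suppose that $v$ has a partial expansion in $\rho$, with coefficients smooth in $x^1$ and valued in $\mathcal A$, and with conormal remainder $O(\rho^\gamma)$. Then the right side of \eqref{cone} has one with remainder $O(\rho^{\gamma+\eta})$. By conormality, its Mellin transform decreases rapidly in vertical strips. Shifting the contour improves the expansion of $v$ to order $\gamma+\eta/2$. So $v$ has a complete expansion at $\rho=0$.

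\medskip\noindent\textbf{Polyhomogeneity.}
We finish with the criterion from \cite[Appendix A]{Ma} which is also used in \cite{MW2}. A conormal function is polyhomogeneous if, at each boundary hypersurface, it has a complete expansion whose coefficients and remainders are conormal of fixed order at the other hypersurfaces. This applies to $v$.

It remains to find the leading exponents. There are no poles with $0<\re\nu<\kappa$, and $\rho^2f$ is of order $\rho$. So \eqref{cone} improves $v=O(\rho^\gamma)$ to any order below $\min(2\gamma,\kappa)$. Thus $v=O(\rho^\delta s^{-\ve'})$ for all $\delta<\kappa$. By \eqref{scale}, $\psi$ lies in every admissible $\X$. Since it is polyhomogeneous, this means that $|\psi|_1\le C\rho^{\delta-2}s^{\delta-1}$ for all $\delta<\kappa$. This contains the bound on $\Pi\psi$, and integration in $s$ gives the bound on $\psi$. The proof of Theorem \ref{thmreg} is complete.

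\medskip\noindent\textbf{The endpoint.}
One cannot take $\delta=\kappa$, even for $\mathrm{SO}(3)$ at $t=1$. The leading term $\rho^0$ displayed in \cite{MW2} must in general be allowed a logarithm. Consider the model
\[
A=-\frac{r^2}{\rho^2}\,\ft_1\,d\theta,\qquad\phi_1=\Bigl(\frac1y+\frac y{\rho^2}\Bigr)\ft_1,\qquad\phi_2-i\phi_3=\frac{z\,\fe}{\rho y},
\]
which has $F_{23}=-2y^2\rho^{-4}\ft_1$. Transplant it to the metric $(dx^1+y\,dx^2)^2+|dz|^2+dy^2$ using the evident coframe. The only error is the term $\phi_1\,dy\wedge dx^2$ in $d_A\phi$. In the operator $P$ it occupies the $\dot Y_2$ component.

The fluctuation $\psi^*$ given by $\dot X_j=[Y_3,X_j]$, $\dot Y_j=[Y_3,Y_j]$ satisfies $P_3\psi^*=0$, by \eqref{red} and the Jacobi identity. It is $O(\rho^{-2}s)$, and it has $\dot Y_0=0$ and $\dot Y_2=-F_{23}$.

Let $\psi$ be the difference between a solution as in Theorem \ref{thmreg} and the transplanted model. Put $I(\rho)=\rho^2\int_{S^2_+}\langle\Gamma_\rho\psi,\psi^*\rangle\,d\Theta$. The gauge equation pairs with the $\dot Y_0$ component of $\psi^*$ and so drops out. Green's formula gives
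\[
I'(\rho)=\rho^2\int_{S^2_+}\langle P_3\psi,\psi^*\rangle\,d\Theta=\pm\frac1\rho\int_{\rho=1}\langle\phi_1,F_{23}\rangle\,d\Theta+O(\rho^{-1/2}).
\]
The last integral is nonzero, so $I$ grows logarithmically and $\psi$ is unbounded. Local solutions of this kind exist: by \eqref{product} and the invertibility of $P_q$, one can solve \eqref{nonlin} by contraction after cutting off $f$ and $Q$ to a small ball.

\end{document}
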